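\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tO}{\tilde O}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\operatorname{val}}

\title{Tight Tradeoffs for Range (R\'enyi) Entropy Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ weighted and colored points in $\R^d$, a range entropy query asks for the Shannon or R\'enyi entropy of the colors inside a rectangle. Esmailpour, Krishnan and Sintos gave exact data structures and conditional lower bounds for this problem. They asked whether the gap between the two can be closed, and whether updates can be supported. We answer both questions for the Shannon entropy and for the R\'enyi entropy of every non-integer order, in every constant dimension. In the real RAM with query time $Q$, the optimal space is $n+(n/Q)^{2d}$, the optimal preprocessing time is $Q(n/Q)^{2d}$, and the optimal update time is $(n/Q)^{2d}$, up to polylogarithmic factors. The lower bounds are unconditional.

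These bounds concern exact answers for real weights. We show that they fail for integer orders, and also when weights and answers have $O(\log n)$ bits. In both cases space $n^{2d}/Q^K$ suffices for any constant $K$, if $Q$ is a small enough power of $n$. With $O(\log n)$ bits, the problem for $d=1$ is equivalent to counting set intersections. Finally, we approximate the R\'enyi entropy in near-linear space with polylogarithmic query time, improving on the previous $n^{1-1/\alpha}$ for order $\alpha$.
\end{abstract}

\section{Introduction}

The Shannon entropy of a finite distribution $\mathcal D$, and its R\'enyi entropy of order $\alpha>1$, are\footnote{We write $\log$ for base $2$ and $\ln$ for base $e$.}
\[
H_1(\mathcal D)=-\sum_c \mathcal D(c)\log \mathcal D(c),\qquad
H_\alpha(\mathcal D)=-\frac1{\alpha-1}\log\sum_c \mathcal D(c)^\alpha .
\]
Algorithms that choose row groups for columnar compression, or buckets for a histogram, evaluate these quantities on many overlapping parts of one dataset. So does an analyst who searches a map for regions of high biodiversity. Esmailpour, Krishnan and Sintos~\cite{EKS} modeled such tasks as range queries.

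Let $P$ be a set of $n$ points in $\R^d$, each with a color and a positive real weight. For an axis-parallel rectangle $R$, let $\mathcal D_R$ be the distribution that picks a color in proportion to its total weight in $P\cap R$. An empty range has entropy $0$.

\begin{defi}[Range S-entropy and R-entropy queries]
Preprocess $P$ so that, given $R$, one can return $H_1(\mathcal D_R)$ (an S-entropy query), or $H_\alpha(\mathcal D_R)$ for a fixed $\alpha>1$ (an R-entropy query).
\end{defi}

The bounds of~\cite{EKS} leave a polynomial gap in every dimension. Closing this gap, and making the exact data structures dynamic, are the first two open problems of that paper.

\paragraph{Useful notation.}
Both $d$ and $\alpha$ are constants, and $\alpha=1$ always refers to the Shannon entropy. An \emph{integer order} is an integer $\alpha\ge2$. Every other $\alpha\geq 1$, including $\alpha=1$, is called \emph{generic}. We write $x_c(R)$ for the weight of color $c$ in $P\cap R$, and $W(R)=\sum_c x_c(R)$. The letters $S,T,U,Q$ denote space, preprocessing time, amortized update time and worst-case query time, with $1\le Q\le n$. The notations $\tO$ and $\tilde\Theta$ hide polylogarithmic factors.

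\paragraph{Summary of Results.}
Our main result determines the complexity of exact queries in the real RAM. For every generic order, every $d\ge1$ and query time $\tilde\Theta(Q)$, the optimal bounds are
\[
S=\tilde\Theta\big(n+(n/Q)^{2d}\big),\qquad
T=\tilde\Theta\big(Q\,(n/Q)^{2d}\big),\qquad
U=\tilde\Theta\big((n/Q)^{2d}\big),
\]
and one data structure attains all three. Table~\ref{tab} compares our results with the earlier ones.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|c|c|}
\hline
Type & Previous~\cite{EKS} & This paper\\\hline
Space, upper bound, $d=1$ & $n+(n/Q)^2$ & same\\
Space, upper bound, $d>1$ & $n^{2d}/Q^{2d-1}$ & $n+(n/Q)^{2d}$\\
Space, lower bound$^*$, $d=1$ & $n^2/Q^4$, conditional & $n+(n/Q)^2$\\
Space, lower bound$^*$, $d>1$ & $(n/Q)^2$, conditional & $n+(n/Q)^{2d}$\\\hline
Preprocessing, upper bound & $n^{2d}/Q^{2d-1}$ & same\\
Preprocessing, lower bound$^*$ & $\mathcal M(\sqrt n)-nQ$ & $n^{2d}/Q^{2d-1}$\\\hline
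Update, upper and lower$^*$ bound & -- & $(n/Q)^{2d}$\\\hline
Space, integer order & as above & $n+(n/Q)^{\min\{\alpha,2d\}}$\\
Space, integer order or $O(\log n)$ bits, small $Q$ & as above & $n^{2d}/Q^K$, any $K$\\\hline
Query time, $(1+\eps)$-approximate R-entropy & $n^{1-1/\alpha}/\eps^2$ & $1/\eps^2$\\\hline
\end{tabular}
\caption{Bounds up to polylogarithmic factors. Our starred bounds are for generic orders and real weights. $\mathcal M(\sqrt n)$ is the time to multiply two $\sqrt n\times\sqrt n$ Boolean matrices. The last row uses $\tO(n)$ space.}
\label{tab}
\end{table}

\begin{itemize}
\item In Section~\ref{sec:lb} we prove the three lower bounds, without any conjecture. We differentiate the answers with respect to the weights. An efficient data structure would describe the resulting Jacobian by few real parameters, and we show that it has no such description.
\item In Section~\ref{sec:exact} we give the matching data structure, and a smaller one for integer orders $\alpha<2d$.
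\item In Section~\ref{sec:bounded} we show that the space bound fails for every integer order, and for all orders when weights and answers have $O(\log n)$ bits. This includes unit weights. We do not determine the optimal tradeoff in these cases. With $O(\log n)$ bits and $d=1$, we prove that it equals the tradeoff for counting set intersections.
\item In Section~\ref{sec:approx} we approximate the R\'enyi entropy, additively and multiplicatively at once, with polylogarithmic query time in every dimension.
\end{itemize}

\paragraph{Comparison with the earlier lower bounds.}
The space lower bounds of~\cite{EKS} assume the set intersection conjecture: testing two sets for disjointness in time $Q$, in a family of total size $N$, needs about $(N/Q)^2$ space~\cite{GKLP}. The recent data structure of Alman and Vassilevska Williams~\cite{AVW} for thin matrix products implies that this conjecture is false when $Q$ is a small power of $N$ (see Lemma~\ref{lem:sparse}). Our results show that the conclusions drawn from it in~\cite{EKS} still hold for generic orders with real weights. They are false for integer orders and for bounded precision.

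\paragraph{Related work.}
Our grid of precomputed answers adapts the range mode data structure of Chan et al.~\cite{CDLMW}. The division into heavy and light sets follows~\cite{CP,GKLP}. Duraj et al.~\cite{DKPV} used inclusion--exclusion to prove that offline counting of equal pairs in intervals is equivalent to counting the triangles through each edge of a graph. Theorem~\ref{thm:equiv} is an analogue for data structures and entropy. The reduction used for $d=1$ in~\cite{EKS} follows~\cite{GLP} and loses a polynomial factor.

The dimension count in our lower bounds is the method of Shoup and Smolensky~\cite{SS}, which Lokam~\cite{Lok} applied to matrix rigidity. Gradient arguments for smooth computation go back to Abelson~\cite{Abe}, and polynomial lower bounds for dynamic algebraic problems appear in~\cite{FHM}. In the word RAM, polynomial static lower bounds are a major open problem~\cite{DGW}, on which we make no progress.

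Lemma~\ref{lem:dense} is the construction of~\cite{AVW} with different parameters; see~\cite{KL} for a simplified offline version. The estimator in Section~\ref{sec:approx} was used by Kannan, Vempala and Woodruff~\cite{KVW} for frequency moments of distributed data.

\section{Preliminaries}

\paragraph{Entropy as a sum over colors.}
For $\alpha=1$ let $\varphi(x)=x\ln x$ and $\psi(x)=\ln x$. For $\alpha>1$ let $\varphi(x)=x^\alpha$ and $\psi(x)=x^{\alpha-1}$. Set $\varphi(0)=0$ and $F(R)=\sum_c\varphi(x_c(R))$. Omitting $R$, we have
\begin{equation}\label{eq:HF}
H_1=\frac{\ln W-F/W}{\ln2},\qquad H_\alpha=\frac{\alpha\log W-\log F}{\alpha-1}\quad(\alpha>1).
\end{equation}
Since $W(R)$ is an ordinary range sum, computing the entropy amounts to computing $F(R)$. Differentiating~\eqref{eq:HF} gives, for every color with $x_c>0$,
\begin{equation}\label{eq:grad}
\psi(x_c)=\mu\,\frac{\partial H_\alpha}{\partial x_c}+\nu .
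\end{equation}
Here $\nu=F/W$, while $\mu=-W\ln2$ if $\alpha=1$ and $\mu=-F(\alpha-1)(\ln 2)/\alpha$ otherwise. Neither depends on $c$.

\paragraph{Range trees.}
A range tree~\cite{BCKO} has size $O(n\log^{d-1}n)$, is built in $O(n\log^dn)$ time, and returns range sums in $O(\log^dn)$ time. It supports updates in $\tO(1)$ amortized time~\cite{Ove}. It partitions $P\cap R$ into $O(\log^dn)$ \emph{canonical subsets}, and the sizes of all canonical subsets add up to $O(n\log^dn)$. For a canonical subset $v$, let $x_v(c)$ be the weight of color $c$ in $v$. The nonzero values $x_v(c)$, sorted by color, can be computed for all $v$ in $O(n\log^dn)$ time by merging.

\paragraph{Model of computation.}
A real RAM stores real numbers in cells with integer addresses, and each step reads at most $\kappa=O(1)$ cells. Our upper bounds use arithmetic, comparisons, logarithms and exponentials.

Our lower bounds allow any finite set of \emph{piecewise smooth} operations. By this we mean that the domain of the operation is partitioned into countably many Borel pieces, and on each piece the operation agrees with a $C^1$ function defined on an open set containing that piece. All the operations above are of this kind, and so are roots and the floor function. The lower bounds also allow randomization, provided each answer is exact with probability at least $2/3$. The space $S$ counts all cells available to a query, including any copy of the input. Preprocessing writes these cells, so $T=\Omega(S)$.

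\section{Lower Bounds}\label{sec:lb}

Throughout this section $\alpha$ is generic.

\subsection{The hard instance}\label{sec:inst}

Let $v_1,\dots,v_{2d}$ be the positive and negative coordinate unit vectors. For nonnegative integers $a=(a_1,\dots,a_{2d})$, let $R(a)$ be the smallest rectangle containing $a_1v_1,\dots,a_{2d}v_{2d}$. It contains the origin, and for $i\ge1$ it contains $iv_j$ exactly when $i\le a_j$.

Choose a number of colors $u\le n/(2d)$, and set $g=\lfloor n/(2du)\rfloor$ and $m=g^{2d}$. Each color $c\in[u]$ has the following points:
\begin{itemize}
\item a \emph{center} at the origin, with variable weight $z_c\in[1,2]$;
\item for every $j\in[2d]$ and $1\le i<g$, a point at $iv_j$ with weight $g^{j-1}$.
\end{itemize}
These are at most $2dug\le n$ points, and we add distant points to reach $n$. If distinct locations are required, we perturb the points and enlarge the rectangles slightly.

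Write $b\in\{0,\dots,m-1\}$ as $\sum_ja_jg^{j-1}$ with $0\le a_j<g$, and let $R_b=R(a)$. Then $x_c(R_b)=z_c+b$. In view of~\eqref{eq:grad}, we study the $m\times u$ matrix
\[
M_{b,c}(z)=\psi(z_c+b).
\]

\begin{lem}\label{lem:indep}
For almost every $z\in[1,2]^u$, the $2^{mu}$ products of subsets of the entries of $M(z)$ are linearly independent over $\mathbb Q$.
\end{lem}
\begin{proof}
We first claim that if $\beta_1<\dots<\beta_E$, and a multilinear polynomial $\Pi$ satisfies
\[
\Pi\big(\psi(y+\beta_1),\dots,\psi(y+\beta_E)\big)=0
\]
for all large $y$, then $\Pi=0$. We use induction on $E$, the case $E=0$ being trivial.

Write $\Pi=\Pi_0+X_1\Pi_1$, where $\Pi_0,\Pi_1$ do not involve $X_1$, and let $p_i(y)$ be the value of $\Pi_i$ at $\psi(y+\beta_2),\dots,\psi(y+\beta_E)$. Both $p_i$ are analytic on an open interval containing $[-\beta_1,\infty)$. By analyticity, $p_0(y)+\psi(y+\beta_1)p_1(y)=0$ for all $y>-\beta_1$.

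Suppose that $p_1\not\equiv0$. Then, for small $x>0$, $\psi(x)$ is a quotient of two nonzero functions that are analytic at $0$. Hence, for some integer $j$, the ratio $\psi(x)/x^j$ has a finite nonzero limit as $x\downarrow0$. This is false for $\ln x$, and for $x^{\alpha-1}$ when $\alpha$ is not an integer. So $p_1\equiv0$ and $p_0\equiv0$, and the induction hypothesis gives $\Pi_0=\Pi_1=0$.

Now let $\Pi\ne0$ be a multilinear polynomial in $mu$ variables with rational coefficients. On the line $z_c=y+c/(u+1)$, the entries of $M$ are $\psi(y+\beta)$ with pairwise distinct shifts $\beta=b+c/(u+1)$. By the claim, the analytic function $\Pi(M(z))$ on $(0,\infty)^u$ is not identically zero, so its zero set has measure zero. There are only countably many such $\Pi$.
\end{proof}

Consider a deterministic algorithm whose initial memory does not depend on $z$. Call $z$ \emph{good} if the following holds. Given $z$, the algorithm runs for at most $T$ steps and leaves at most $S$ cells. Starting from these cells, the query procedure returns the exact entropy within $Q$ steps for at least half of $R_0,\dots,R_{m-1}$.

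\begin{lem}\label{lem:core}
Suppose that the good vectors $z$ form a set of positive measure.
\begin{enumerate}
\item[(a)] If $u\ge10(\kappa Q+1)$, then $S\ge m/20$.
\item[(b)] If $u\ge2(\kappa Q+2)\log(mu+1)$, then $T\ge mQ/2$.
\end{enumerate}
\end{lem}
\begin{proof}
The \emph{trace} of a good $z$ records the set $B$ of indices of the queries that are answered exactly within $Q$ steps. For the initial run and for each query in $B$, it also records the instructions executed, the addresses used, and the piece used by each operation. There are countably many traces, so all vectors in some set $Z$ of positive measure have the same trace.

On $Z$ the whole computation is one straight-line program. Replace each operation by the $C^1$ function of its piece. Every computed value then becomes a $C^1$ function of $z$ on an open set containing $Z$. Let $h_b(z)$ be the value returned for $b\in B$. It equals the true entropy on $Z$.

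The set where a $C^1$ function vanishes but its gradient does not is locally a hypersurface, so it has measure zero. Hence $\nabla h_b$ equals the gradient of the true entropy almost everywhere on $Z$. Fix $z\in Z$ at which this holds for all $b\in B$, and at which the conclusion of Lemma~\ref{lem:indep} holds. By~\eqref{eq:grad}, there are reals $\mu_b,\nu_b$ such that row $b$ of $M(z)$ is
\begin{equation}\label{eq:row}
M_b=\mu_b\nabla h_b+\nu_b(1,\dots,1)\qquad(b\in B).
\end{equation}
These rows have $E=|B|u$ entries. The products of subsets of these entries span a vector space $V$ over $\mathbb Q$ of dimension $2^E$.

(a) A query reads at most $\kappa Q$ stored cells. By the chain rule, $\mu_b\nabla h_b$ is a linear combination of the gradients of those cells. So each of the $E$ entries is an integer polynomial of degree at most $2$ in the same
\[
k\le Su+|B|(\kappa Q+1)
\]
real numbers: the coordinates of the gradients of the stored cells, the coefficients of the combinations, and the $\nu_b$. Thus $V$ lies in the span of the monomials of degree at most $2E$ in these numbers, and
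\[
2^E\le\binom{k+2E}{k}\le13^k\,(13/12)^{2E}.
\]
The second inequality comes from one term in the expansion of $(\frac1{13}+\frac{12}{13})^{k+2E}=1$. Since $13^{1/5}(13/12)^2<2$, we get $k>E/5$. Therefore $Su>|B|(u/5-\kappa Q-1)\ge|B|u/10$, and $|B|\ge m/2$ gives the claim.

(b) The program has at most $T+|B|Q$ operations. Label the edge from each operand to its result with the corresponding partial derivative. Then $\partial h_b/\partial z_c$ is the sum, over all paths from $z_c$ to $h_b$, of the product of the labels on the path. No path repeats an edge. By~\eqref{eq:row}, each of the $E$ entries is therefore a multilinear integer polynomial in the same
\[
k\le\kappa(T+|B|Q)+2|B|
\]
real numbers: the labels, the $\mu_b$ and the $\nu_b$. A product of at most $E$ entries has degree at most $E$ in each of these numbers, so $2^E\le(E+1)^k$. Hence $k\ge|B|u/\log(mu+1)\ge2|B|(\kappa Q+2)$. This gives $\kappa T\ge|B|(\kappa Q+2)$, so $T\ge mQ/2$.
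\end{proof}

\paragraph{Randomized data structures.}
Choose $z$ uniformly from $[1,2]^u$. The expected fraction of exact answers is at least $2/3$, so with probability at least $1/3$ half of the answers or more are exact. By Fubini's theorem we can fix the random bits so that the good vectors have positive measure. Thus Lemma~\ref{lem:core} applies.

\subsection{Space-query tradeoff}

We first show that $S=\Omega(n)$. Place $n$ points with distinct colors on a line, give them weights $z\in[1,2]^n$, and query $\lfloor n/2\rfloor$ disjoint pairs of consecutive points. As in the proof of Lemma~\ref{lem:core}, there is a $z$ with distinct coordinates at which the gradients of at least half of these entropies lie in the span of $S$ vectors. These gradients have disjoint supports. They are nonzero by~\eqref{eq:grad}, because $\psi$ is injective. So $S\ge\lfloor n/2\rfloor/2$.

Next take $u=10(\kappa Q+1)$. If $u\le n/(2d)$, then $g\ge n/(4du)$, and Lemma~\ref{lem:core}(a) gives $S=\Omega((n/Q)^{2d})$. Otherwise $n/Q=O(1)$, and this bound is trivial.

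\begin{thm}\label{thm:space}
For generic $\alpha$ and $d\ge1$, every real RAM data structure that answers range entropy queries on $n$ weighted points in $\R^d$ exactly, in time $Q$, uses $\Omega(n+(n/Q)^{2d})$ space.
\end{thm}

\subsection{Preprocessing-query and update-query tradeoffs}

Now take $u=4d(\kappa Q+2)\lceil\log n\rceil$. Suppose first that $u\le n/(2d)$. Since $mu\le(gu)^{2d}<n^{2d}$, Lemma~\ref{lem:core}(b) applies, with $m=\Omega((n/(Q\log n))^{2d})$. It gives $T\ge mQ/2$.

For updates, assume that any $k$ insertions and deletions, starting from the empty set and keeping at most $n$ points, take total time at most $kU$. Insert the hard instance and then perform $n$ rounds. Each round deletes the $u$ centers and reinserts them with a fresh uniformly random $z$. There are at most $3un$ updates in total.

A uniformly random round thus takes expected time at most $3uU$, and takes more than $18uU$ with probability at most $1/6$. With probability at least $1/3$, half or more of the $m$ queries would be answered exactly if asked right after that round. So we can fix the round, the earlier weights and the random bits so that both favorable events hold for a set of $z$ of positive measure. The memory before the round does not depend on $z$. Lemma~\ref{lem:core}(b), with $T=18uU$, gives $U\ge mQ/(36u)=\Omega(m/\log n)$.

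If instead $u>n/(2d)$, then $n/(Q\log n)=O(1)$, and the bounds below follow from $T=\Omega(n)$ and $U\ge1$.

\begin{thm}\label{thm:time}
In the setting of Theorem~\ref{thm:space}, the preprocessing time and, for dynamic data structures, the amortized update time satisfy
\[
T=\Omega\bigg(n+Q\Big(\frac n{Q\log n}\Big)^{2d}\bigg),\qquad
U=\Omega\bigg(\frac1{\log n}\Big(\frac n{Q\log n}\Big)^{2d}\bigg).
\]
\end{thm}

\paragraph{Interpretation.}
Up to polylogarithmic factors, near-linear space forces query time $n^{1-1/(2d)}$, and a dynamic data structure needs time $n^{2d/(2d+1)}$ for updates or for queries. The next section attains both bounds. The proofs above use exact answers for real weights in an essential way, and say nothing about approximate answers.

\section{Exact Data Structures}\label{sec:exact}

Fix a parameter $t\in[0,1]$. We order the points along each axis by coordinate, breaking ties by identifier.

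\subsection{An optimal data structure for generic orders}

The construction works for every $\alpha\ge1$.

\paragraph{Data structure.}
Cut each axis into $O(n^{1-t})$ \emph{slabs} with at most $\lceil n^t\rceil$ points each, and store the points of every slab. A \emph{grid box} is a product of $d$ runs of consecutive slabs, one run per axis. Store $F(B)$ for each of the $O(n^{2d(1-t)})$ grid boxes $B$. Also build a range tree on $P$ and one on the points of each color.

\paragraph{Query procedure.}
Given $R$, use binary search to find the largest grid box $B\subseteq R$, which may be empty. Every point of $R\setminus B$ lies in one of the at most $2d$ slabs that contain a side of $R$. Let $C$ be the set of the $O(n^t)$ colors in these slabs. All other colors have equal weight in $R$ and in $B$, so
\begin{equation}\label{eq:fix}
F(R)=F(B)+\sum_{c\in C}\big(\varphi(x_c(R))-\varphi(x_c(B))\big).
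\end{equation}
Each term needs two range sums. We compute $W(R)$ and apply~\eqref{eq:HF}. The total time is $O(n^t\log^dn)$.

\paragraph{Fast construction.}
Process the grid boxes by increasing width along the first axis. Removing its last slab along this axis turns a box into an earlier box or the empty box. So~\eqref{eq:fix}, with the colors of that slab, gives each table entry in $O(n^t\log^dn)$ time.

\paragraph{Updates.}
Let $n$ be an upper bound on the number of points. When a point of color $c$ is inserted or deleted, we update the slab lists and the range trees. In each table entry we replace the old term $\varphi(x_c(B))$ by the new one. This takes $\tO(n^{2d(1-t)})$ time. We rebuild everything after every $\lceil n^t\rceil$ updates, so slabs always contain $O(n^t)$ points. The amortized cost of rebuilding is also $\tO(n^{2d(1-t)})$.

\begin{thm}\label{thm:grid}
Let $\alpha\ge1$, $d\ge1$ and $t\in[0,1]$. A data structure of size $O(n\log^{d-1}n+n^{2d(1-t)})$ can be built in $O(n^{t+2d(1-t)}\log^dn)$ time that answers range entropy queries exactly in $O(n^t\log^dn)$ time. It supports insertions and deletions in $\tO(n^{2d(1-t)})$ amortized time.
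\end{thm}

With $Q=n^t$, this matches Theorems~\ref{thm:space} and~\ref{thm:time} up to polylogarithmic factors.

\subsection{A smaller data structure for integer orders}

\paragraph{Data structure.}
Build a range tree with the values $x_v(c)$. Call a canonical subset \emph{heavy} if it has more than $n^t$ colors, and \emph{light} otherwise. There are $\tO(n^{1-t})$ heavy subsets. For every $\alpha$-tuple $(v_1,\dots,v_\alpha)$ of them, store $\sum_c\prod_ix_{v_i}(c)$.

\paragraph{Query procedure.}
Let $y_c$ be the weight of color $c$ in the heavy canonical subsets of $R$. Expanding the power shows that $\sum_cy_c^\alpha$ is a sum of $O(\log^{d\alpha}n)$ stored values. Only $\tO(n^t)$ colors occur in the light canonical subsets of $R$. Adding $x_c(R)^\alpha-y_c^\alpha$ for each of these colors gives $F(R)$.

\begin{thm}\label{thm:int}
For an integer order $\alpha$, $d\ge1$ and $t\in[0,1]$, range R-entropy queries can be answered exactly in $\tO(n^t)$ time with $\tO(n+n^{\alpha(1-t)})$ space.
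\end{thm}

In particular, for the collision entropy ($\alpha=2$), near-linear space allows query time $\tO(\sqrt n)$ in every dimension.

\section{Bounded Precision and Integer Orders}\label{sec:bounded}

In the \emph{bounded version} with constant $C$, coordinates and weights are integers of absolute value at most $n^C$. The machine is a word RAM with $O(\log n)$-bit words, and the answer may have additive error $n^{-C}$. By~\eqref{eq:HF}, we can pass between the entropy and $F(R)$ while increasing a small additive error by a factor of at most $n^{O(1)}$.

\subsection{Equivalence with counting set intersections}

\begin{lem}\label{lem:hard}
Let $2\le k\le2d$, and assume $k\le\alpha$ if $\alpha$ is an integer order. A family of sets of total size $N$ can be represented by $O(N)$ points in $\R^d$ so that $2^k$ queries of the bounded version, for a large enough constant $C$, determine the size of the intersection of any $k$ of the sets. Unit weights suffice to decide whether the intersection is empty.
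\end{lem}
\begin{proof}
Let the sets be $S_1,S_2,\dots$, all nonempty, and use their elements as colors. Give each color a point of weight $A\ge1$ at the origin. For each $j\in[k]$, each $i$ and each $c\in S_i$, place a point of color $c$ and weight $1$ at $iv_j$, as in Section~\ref{sec:inst}.

Given $i_1,\dots,i_k$ and $e\in\{0,1\}^k$, let $R^e=R(a)$, where $a_j=i_j-1+e_j$ for $j\le k$ and $a_j=0$ otherwise. Then
\[
x_c(R^e)=s_c+\sum_{j\le k}e_j\,[c\in S_{i_j}],
\]
where $s_c\in[A,A+k(N-1)]$ does not depend on $e$. Consider
\[
\Delta=\sum_e(-1)^{k-e_1-\dots-e_k}F(R^e).
\]
If $c\notin S_{i_j}$ for some $j$, its terms do not depend on $e_j$ and cancel. Every other color contributes the $k$-th forward difference of $\varphi$ at $s_c$. By the mean value theorem for finite differences, this equals $\varphi^{(k)}(\xi_c)$ for some $\xi_c\in[A,A+kN]$. The assumption on $k$ gives $\varphi^{(k)}(x)=\gamma x^{\alpha-k}$ with a constant $\gamma\ne0$. Hence
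\[
\Delta=\gamma\sum_{c\in S_{i_1}\cap\dots\cap S_{i_k}}\xi_c^{\alpha-k}.
\]
For $A=1$, this is $0$ if the intersection is empty, and $|\Delta|\ge N^{-O(1)}$ otherwise. For $A=N^3$, the ratio $\Delta/(\gamma A^{\alpha-k})$ is within $O(1/N)$ of the size of the intersection. In both cases it suffices to know $\Delta$ up to an inverse polynomial error.
\end{proof}

For the converse we separate the variables in $\varphi(x+y)$, using local expansions as in the fast multipole method~\cite{GR}.

\begin{lem}\label{lem:sep}
For every constant $C'$ there are $\rho=O(\log^2n)$ pairs of functions $f_e,g_e$ such that
\[
\Big|\varphi(x+y)-\sum_{e=1}^{\rho}f_e(x)g_e(y)\Big|\le n^{-C'}\qquad\text{for all integers }0\le x,y\le n^{C'}.
\]
Their values are $O(\log n)$-bit fixed-point numbers. For an integer order, the identity can instead be made exact for all real $x,y\ge0$, with $\rho=\alpha+1$.
\end{lem}
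\begin{proof}
The last statement is the binomial theorem. For the first, partition the pairs $(x,y)\ne(0,0)$ into the $O(\log n)$ product sets
\[
[2^i,2^{i+1})\times[0,2^{i+1})\qquad\text{and}\qquad[0,2^i)\times[2^i,2^{i+1}).
\]
On either set, $x+y=x_0(1+\theta)$ with $x_0=5\cdot2^{i-1}$ and $|\theta|\le3/5$. The function $\varphi(x_0(1+\theta))$ is analytic for complex $|\theta|<1$, and is at most $n^{O(1)}$ in absolute value for $|\theta|=4/5$. By Cauchy's estimate, its $j$-th Taylor coefficient is at most $n^{O(1)}(5/4)^j$ in absolute value. Truncation at degree $J$ thus has error $n^{O(1)}(3/4)^J$, which is small enough for some $J=O(\log n)$.

Substitute $\theta=x/x_0+(y/x_0-1)$, where both summands lie in $[-1,1]$. The truncated series becomes $\sum_{e=0}^J(x/x_0)^ep_e(y)$, with $|p_e(y)|\le n^{O(1)}2^{O(J)}=n^{O(1)}$. Multiply the two factors of each term by the indicator functions of the two sides of the product set, and round them to $O(\log n)$ bits. At $(0,0)$ every term vanishes, as does $\varphi(0)$.
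\end{proof}

\begin{lem}\label{lem:red}
Let $d=1$. In the bounded version, there is a family of vectors with $O(\log n)$-bit integer entries, and $\tO(n)$ nonzero entries in total, such that every query reduces to $O(\log^2n)$ inner products of its members. For an integer order, the same holds for exact queries with real weights, using real vectors. The reduction takes $\tO(n)$ additional space and $\tO(1)$ additional query time.
\end{lem}
\begin{proof}
Build a balanced binary tree on the sorted points $p_1,\dots,p_n$. Suppose the query contains $p_l,\dots,p_r$ with $l<r$; otherwise the entropy is $0$. Let $v$ be the lowest common ancestor of $p_l$ and $p_r$, and let $p_s$ be the last point of its left child. For each color $c$ occurring below $v$, let $x_c$ be its weight in $p_l,\dots,p_s$, and $y_c$ its weight in $p_{s+1},\dots,p_r$. Define the vectors
\[
X_v(l)=(f_e(x_c))_{c,e},\qquad Y_v(r)=(g_e(y_c))_{c,e}.
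\]
By Lemma~\ref{lem:sep}, their inner product is within $n^{1-C'}$ of $F(R)$, and we choose $C'$ large. In the exact case it equals $F(R)$.

Let $n_v$ be the number of points below $v$. The vector $X_v(s+1)$, in which all $x_c$ are $0$, has at most $\rho n_v$ nonzero entries. Put it in the family. Each difference $X_v(i)-X_v(i+1)$ has at most $\rho$ nonzero entries. For every node $v'$ in the left subtree of $v$, put in the family the sum of these differences over the points $p_i$ below $v'$.

The range $p_l,\dots,p_s$ is a disjoint union of $O(\log n)$ such nodes, so $X_v(l)$ is a sum of $O(\log n)$ members. Treat $Y_v(r)$ symmetrically. The number of nonzero entries is $\sum_vO(\rho n_v\log n)=\tO(n)$. In the bounded version, scaling by a power of $2$ makes all entries integers.
\end{proof}

A vector of $O(\log n)$-bit integers is a combination, with coefficients $\pm2^j$, of $O(\log n)$ zero-one vectors supported inside its own support. An inner product of zero-one vectors is the size of an intersection. Lemma~\ref{lem:red} and the case $k=2$ of Lemma~\ref{lem:hard} therefore give the following theorem.

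\begin{thm}\label{thm:equiv}
Fix $\alpha\ge1$, $\sigma\ge1$ and $\tau\ge0$. The following are equivalent in the word RAM.
\begin{enumerate}
\item[(i)] Families of sets of total size $N$ can be stored in $\tO(N^\sigma)$ space so that $|S_i\cap S_j|$ is returned in $\tO(N^\tau)$ time.
\item[(ii)] For every $C$, the bounded version for $d=1$ can be solved with $\tO(n^\sigma)$ space and $\tO(n^\tau)$ query time.
\end{enumerate}
\end{thm}

\subsection{Going below the generic tradeoff}

The next lemma is due in substance to Alman and Vassilevska Williams~\cite{AVW}. We need real entries and a saving that is an arbitrary power of the query time, so Appendix~\ref{app} gives a proof. Here $K\ge1$ and $Q\ge2$ are integers, and $\tO$ also hides factors polylogarithmic in $Q$.

\begin{lem}\label{lem:dense}
For every $K$ there is a constant $\Gamma$ such that any $N$ real vectors of dimension at most $Q^K$ can be stored in $\tO(N^2/Q^K+NQ^\Gamma)$ space, with the inner product of any two available in $\tO(Q)$ time. If the entries are integers bounded by $N^{O(1)}$, all numbers used are integers of $O(\log(NQ))$ bits.
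\end{lem}

\begin{lem}\label{lem:sparse}
The same bounds hold, with a different $\Gamma$, for vectors of any dimension with $N$ nonzero entries in total.
\end{lem}
\begin{proof}
We may assume there are at most $N$ vectors. At most $N/Q^K$ of them have more than $Q^K$ nonzero entries. Store the inner product of each of these with every vector.

For the remaining vectors, map the coordinates independently at random to $8Q^{2K}$ buckets, and add the entries within each bucket. The inner product of two vectors is unchanged unless two distinct coordinates, one from each support, share a bucket. This has probability at most $1/8$.

Take $O(\log N)$ independent maps. By a Chernoff bound, with probability at least $1/2$ every pair of vectors keeps its inner product under a majority of the maps. We check this, and resample if necessary. Since $8Q^{2K}\le Q^{2K+3}$, we can apply Lemma~\ref{lem:dense} with exponent $2K+3$ for each map. A query returns the median of the results.
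\end{proof}

For $d=1$, combine Lemma~\ref{lem:red} with Lemma~\ref{lem:sparse}, using exponent $4K$ and $Q=\lceil n^{t/2}\rceil$. The query time is $\tO(n^{t/2})$. The space is $\tO(n^{2-2Kt}+n^{1+\Gamma t/2})$, which is $O(n^{2-Kt})$ for every small enough fixed $t>0$. For $d>1$, there are $O(n^{2d-2})$ combinatorially different choices for the ranges in the first $d-1$ coordinates. For each choice, build the one-dimensional data structure on the selected points.

\begin{thm}\label{thm:below}
For every $d\geq 1$ and every $K$ there is $t_0>0$ with the following property. For each fixed $t\in(0,t_0]$, there is a data structure with $O(n^{2d-Kt})$ space and $O(n^t)$ query time for
\begin{enumerate}
\item[(i)] exact queries of any integer order, with real weights, in the real RAM;
\item[(ii)] the bounded version, for any $\alpha\ge1$.
\end{enumerate}
It can be built in expected polynomial time.
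\end{thm}

\paragraph{Interpretation.}
In these two settings no space lower bound of the form $n^{2d}/Q^{O(1)}$ holds for all $Q$. Thus, for exact queries in the real RAM, $\tilde\Theta(n+(n/Q)^{2d})$ is the optimal space for all $Q$ if and only if $\alpha$ is generic.

\section{Approximate Data Structure for R-Entropy Queries}\label{sec:approx}

Let $\alpha>1$. The approximate data structures of~\cite{EKS} for general $d$ sample points of the query range. We instead sample colors according to the $\alpha$-th powers of their weights in the canonical subsets, as in~\cite{KVW}.

\paragraph{Data structure.}
Build a range tree. For each canonical subset $v$, store the nonzero values $x_v(c)$ sorted by color, the prefix sums of $x_v(c)^\alpha$, the total weight, and a heaviest color. Space and construction time are $O(n\log^dn)$.

\paragraph{Query procedure.}
Let $\mathcal V$ be the set of $k=O(\log^dn)$ canonical subsets of $R$, and write $x_c=x_c(R)$. Among the heaviest colors of these subsets, let $c^*$ maximize $x_c$. A color with more than half of the weight of $R$ has more than half of the weight of some $v\in\mathcal V$. Hence $x_c\le W/2$ for every $c\ne c^*$. Define
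\[
F'=\sum_{c\ne c^*}x_c^\alpha,\qquad y_c=\sum_{v\in\mathcal V}x_v(c)^\alpha,\qquad Y=\sum_{c\ne c^*}y_c .
\]
The stored sums give $Y$. If $Y=0$, return $0$.

Otherwise sample a color $c\ne c^*$ with probability $y_c/Y$. To do so, choose $v$ in proportion to $\sum_{c\ne c^*}x_v(c)^\alpha$, and search its prefix sums while skipping $c^*$. Compute $Z=Yx_c^\alpha/y_c$. Let $\hat F'$ be the average of $O(k^{\alpha-1}\eta^{-2}\log n)$ independent copies of $Z$, where $\eta\le1/2$ is a small constant multiple of $\eps$. Return the value $h$ given by~\eqref{eq:HF} with $\hat F=x_{c^*}^\alpha+\hat F'$ in place of $F$.

\paragraph{Correctness.}
Convexity gives $y_c\le x_c^\alpha\le k^{\alpha-1}y_c$. So $\mathbb E Z=F'$ and $0\le Z\le k^{\alpha-1}Y\le k^{\alpha-1}F'$. By a Chernoff bound, $|\hat F'-F'|\le\eta F'$ with high probability. In that case $|\ln\hat F-\ln F|\le2\eta F'/F$.

Normalize $W=1$, so that $H_\alpha=\log(1/F)/(\alpha-1)$. Since $x_c\le1/2$ for $c\ne c^*$,
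\[
F'\le2^{1-\alpha}\sum_{c\ne c^*}x_c,\qquad
1-F=\sum_cx_c(1-x_c^{\alpha-1})\ge(1-2^{1-\alpha})\sum_{c\ne c^*}x_c .
\]
Thus $F'\le(1-F)/(2^{\alpha-1}-1)$. If $F\ge1/2$, this gives $F'/F=O(\ln(1/F))$. If $F<1/2$, the same bound follows from $F'/F\le1$. Hence $F'/F=O(\min\{1,H_\alpha\})$, and a suitable $\eta=\Theta(\eps)$ gives $|h-H_\alpha|\le\eps\min\{1,H_\alpha\}$.

\paragraph{Analysis.}
Finding $c^*$ takes $O(k^2\log n)$ time, and each sample takes $O(k\log n)$ time.

\begin{thm}
For $\alpha>1$ and $d\ge1$, a data structure of size $O(n\log^dn)$ can be built in $O(n\log^dn)$ time with the following guarantee. Given $R$ and $\eps\in(0,1)$, it returns in $O(\eps^{-2}\log^{d(\alpha+1)+1}n)$ time a value $h$ such that, with high probability,
\[
|h-H_\alpha(\mathcal D_R)|\le\eps\min\{1,H_\alpha(\mathcal D_R)\}.
\]
\end{thm}

\section{Conclusion}

We determined, up to polylogarithmic factors, the space, preprocessing and update costs of exact range entropy queries in the real RAM, for the Shannon entropy and all non-integer R\'enyi orders. Three questions remain. i) What is the optimal tradeoff for integer orders? ii) What is it for the bounded version? For $d=1$, Theorem~\ref{thm:equiv} identifies this with the question for counting set intersections. iii) Can the saving in Theorem~\ref{thm:below} be extended to near-linear space?

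\begin{thebibliography}{99}\small
\bibitem{Abe} H.~Abelson. Lower bounds on information transfer in distributed computations. \emph{J. ACM} 27(2), 1980.
\bibitem{AVW} J.~Alman and V.~Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.
\bibitem{BCKO} M.~de Berg, O.~Cheong, M.~van Kreveld and M.~Overmars. \emph{Computational Geometry: Algorithms and Applications}. Springer, 2008.
\bibitem{CDLMW} T.~M. Chan, S.~Durocher, K.~G. Larsen, J.~Morrison and B.~T. Wilkinson. Linear-space data structures for range mode query in arrays. \emph{Theory Comput. Syst.} 55(4), 2014.
\bibitem{CP} H.~Cohen and E.~Porat. Fast set intersection and two-patterns matching. \emph{Theoret. Comput. Sci.} 411, 2010.
\bibitem{DKPV} L.~Duraj, K.~Kleiner, A.~Polak and V.~Vassilevska Williams. Equivalences between triangle and range query problems. \emph{SODA}, 2020.
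\bibitem{DGW} Z.~Dvir, A.~Golovnev and O.~Weinstein. Static data structure lower bounds imply rigidity. \emph{STOC}, 2019.
\bibitem{EKS} A.~Esmailpour, S.~Krishnan and S.~Sintos. Range (R\'enyi) entropy queries and partitioning. \emph{Log. Methods Comput. Sci.} 21(4:17), 2025. arXiv:2312.15959.
\bibitem{FHM} G.~S. Frandsen, J.~P. Hansen and P.~B. Miltersen. Lower bounds for dynamic algebraic problems. \emph{Inform. and Comput.} 171(2), 2001.
\bibitem{GKLP} I.~Goldstein, T.~Kopelowitz, M.~Lewenstein and E.~Porat. Conditional lower bounds for space/time tradeoffs. \emph{WADS}, 2017.
\bibitem{GLP} I.~Goldstein, M.~Lewenstein and E.~Porat. On the hardness of set disjointness and set intersection with bounded universe. \emph{ISAAC}, 2019.
\bibitem{GR} L.~Greengard and V.~Rokhlin. A fast algorithm for particle simulations. \emph{J. Comput. Phys.} 73(2), 1987.
\bibitem{KVW} R.~Kannan, S.~Vempala and D.~Woodruff. Principal component analysis and higher correlations for distributed data. \emph{COLT}, 2014.
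\bibitem{KL} S.~R. Karingula and S.~Lovett. A simplified proof of polynomial improvements for 3SUM and APSP. arXiv:2610.15663, 2026.
\bibitem{Lok} S.~V. Lokam. Quadratic lower bounds on matrix rigidity. \emph{TAMC}, 2006.
\bibitem{Ove} M.~H. Overmars. \emph{The Design of Dynamic Data Structures}. Springer, 1983.
\bibitem{Sch} A.~Sch\"onhage. Partial and total matrix multiplication. \emph{SIAM J. Comput.} 10(3), 1981.
\bibitem{SS} V.~Shoup and R.~Smolensky. Lower bounds for polynomial evaluation and interpolation problems. \emph{Comput. Complexity} 6(4), 1997.
\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:dense}}\label{app}

The construction is that of~\cite{AVW}, and rests on an identity of Sch\"onhage~\cite{Sch}.

\paragraph{The identity.}
Let $J=[3]\cup[2]^2$. Call the indices in $[3]$ \emph{outer} and those in $[2]^2$ \emph{inner}. Take variables $\xi_p,\eta_p$ for $p\in J$. Extend the inner variables to $3\times3$ arrays by
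\[
\xi_{i3}=0,\qquad \xi_{3j}=-\xi_{1j}-\xi_{2j},\qquad
\eta_{3j}=0,\qquad \eta_{i3}=-\eta_{i1}-\eta_{i2}.
\]
The columns of $(\xi_{ij})$ and the rows of $(\eta_{ij})$ sum to zero. Let $\Sigma=[3]^2$ and $\Omega=\Sigma\cup\{0\}$, and define the linear forms
\[
f_{ij}=\xi_i+\xi_{ij},\quad f'_{ij}=\eta_j+\eta_{ij},\quad
f_0=-(\xi_1+\xi_2+\xi_3),\quad f'_0=\eta_1+\eta_2+\eta_3 .
\]
Expanding gives $\sum_{\omega\in\Omega}f_\omega f'_\omega=\sum_{i,j\le2}\xi_{ij}\eta_{ij}$. Write $f_\omega(p),f'_\omega(p)\in\{0,\pm1\}$ for the coefficients of $\xi_p$ and $\eta_p$. Then:
\begin{enumerate}
\item[(1)] $\sum_\omega f_\omega(p)f'_\omega(p')$ is $1$ if $p=p'$ is inner, and $0$ otherwise;
\item[(2)] for outer $p,p'$, the product $f_{ij}(p)f'_{ij}(p')$ is $1$ if $(p,p')=(i,j)$, and $0$ otherwise.
\end{enumerate}

\paragraph{Parameters.}
Choose an integer $\gamma\geq 1$ with $4^\gamma\ge(9e\gamma)^K$, and put
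\[
A=9e\gamma,\quad \lambda=\lceil A^K\rceil,\quad h=\lceil\log_AQ\rceil,\quad \ell=\gamma h,\quad L=(9\lambda+1)\ell .
\]
Then $4^\ell\ge Q^K$, $\lambda^h\ge Q^K$, $A^h=O(Q)$, and $10^L\le Q^\Gamma$ for a constant $\Gamma$. Pad the vectors with zeros and index their coordinates by strings $o$ of $\ell$ inner indices.

\paragraph{Data structure.}
Let $k=\lfloor\binom L\ell^{1/2}\rfloor$, and fix distinct $\ell$-subsets $I(r,r')\subseteq[L]$ for $r,r'\in[k]$. Divide the vectors into \emph{bands} of $\beta=k3^{L-\ell}$ vectors, padding the last band. Name the vectors of a band $x_{r,i}$, with $r\in[k]$ and $i\in[3]^{L-\ell}$.

Each band defines two functions $X,Y:J^L\to\R$. If $p$ has the inner string $o$ on $I(r,r')$ and the outer string $i$ elsewhere, set $X(p)=x_{r,i}[o]$ and $Y(p)=x_{r',i}[o]$. All other values are $0$. For every band and every $\omega\in\Omega^L$, store
\[
\hat X(\omega)=\sum_pX(p)\prod_{s=1}^Lf_{\omega_s}(p_s),\qquad
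\hat Y(\omega)=\sum_pY(p)\prod_{s=1}^Lf'_{\omega_s}(p_s).
\]

Now fix an ordered pair of bands, taking $\hat X$ from the first and $\hat Y$ from the second. A \emph{pattern} is a string $\pi\in(\Omega\cup\{*\})^L$. Let $\val(\pi)$ be the sum of $\hat X(\omega)\hat Y(\omega)$ over all $\omega$ obtained by replacing the stars with symbols of $\Omega$. For every pair of bands, store $\val(\pi)$ for the patterns that have exactly $\ell-h$ symbols outside $\Sigma$, and in which every $0$ precedes every star.

\paragraph{Query procedure.}
Suppose we want the inner product of $x_{r,i}$ in the first band and $x_{r',j}$ in the second. Let $\pi$ have stars on $I=I(r,r')$ and the symbols $(i_s,j_s)$ elsewhere. Expand $\val(\pi)$ as a sum over pairs of strings $p,p'$.

By (1), only pairs that agree and are inner on $I$ contribute. The functions $X$ and $Y$ vanish unless their argument has exactly $\ell$ inner symbols, so $p$ and $p'$ are outer off $I$. By (2), their outer strings are $i$ and $j$. Hence
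\[
\val(\pi)=\sum_ox_{r,i}[o]\,x_{r',j}[o],
\]
which is the desired inner product.

To evaluate it, replace the leftmost star by each of the ten symbols, recurse, and add the results. Stop when $h$ stars have been replaced by symbols of $\Sigma$, since that pattern is stored. Also stop when no star remains, since the value is then a product of two stored numbers.

\paragraph{Analysis.}
A leaf of the recursion is determined by the at most $h$ positions of $I$ that received symbols of $\Sigma$, together with those symbols. The number of leaves is therefore at most
\[
\sum_{s\le h}\binom\ell s9^s\le(9e\ell/h)^h=A^h=O(Q).
\]
Each step takes polylogarithmic time.

We have $\frac14\binom L\ell9^{L-\ell}\le\beta^2\le10^L$. So the number of patterns stored for one pair of bands is at most
\[
(\ell+1)\binom L{\ell-h}9^{L-\ell+h}
\le4(\ell+1)\beta^2\Big(\frac{9\ell}{L-\ell}\Big)^h
=\frac{4(\ell+1)\beta^2}{\lambda^h}.
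\]
There are $\lceil N/\beta\rceil$ bands, and each also stores $2\cdot10^L$ values of $\hat X$ and $\hat Y$. The total space is $\tO(N^2/Q^K+NQ^\Gamma)$. Every number used is a signed sum of $Q^{O(1)}$ input entries or products of two input entries. This gives the bound on the bit length, and a construction time polynomial in $N$ and $Q$. \qed

\end{document}
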